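# The largest strong component of a critical random digraph: exact law and sharp tails

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L$ be the order of the largest strong component of $D(n,p)$. In the critical window we give an explicit integral formula for the limit law of $n^{-1/3}L$ and determine both tails up to a factor $1+o(1)$. This answers a question of Coulson and disproves his product conjecture. The upper tail comes from a formula for $\mathbb P(L=m)$ that holds across the phase transition. That formula also gives a local central limit theorem for the giant strong component whenever $np$ is bounded and $(np-1)^3n\to\infty$.

## 1. Introduction

In $D(n,p)$ each of the $n(n-1)$ possible arcs is present independently with probability $p$. Let $L=L(n,p)$ be the number of vertices in a largest strong component. The critical window is $p=n^{-1}+\lambda n^{-4/3}$ with $\lambda\in\mathbb R$ fixed.

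### Previous results

Łuczak and Seierstad [7] identified the window. Coulson [1] proved that, for fixed small $\delta$, fixed $A$ and large $n$,
$$\mathbb P(L<\delta n^{1/3})\le 2e\,\delta^{1/4},\qquad \mathbb P(L>An^{1/3})\le \zeta e^{-\eta_0A^{3/2}+\lambda^+A}. \tag{1}$$
For $\lambda=0$ he obtained $2\delta^{1/2}$ in the first bound, and $\zeta=2\cdot10^7$, $\eta_0=0.03$ in the second. To my knowledge these are the best tail bounds available.

Goldschmidt and Stephenson [5] constructed a scaling limit of the strong components from continuum random trees. In particular, $n^{-1/3}L$ converges in law to a finite random variable $Z_\lambda$. Coulson [1, §6] noted that the law of $Z_\lambda$ seems hard to extract from that construction. He asked for this law, and conjectured that $Z_\lambda$ is a product of two independent copies of the corresponding limit for $G(n,p)$.

Dovgal, de Panafieu, Ralaivaosaona, Rasendrahasina and Wagner [4] found Airy integrals for the probabilities that $D(n,p)$ is acyclic, has no complex component, or has complex components of given excesses. Pittel and Poole [11] proved a central limit theorem for $L$ when $np\to c>1$.

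### New results

Let $Y(j,k)$ be the number of strongly connected digraphs on $[j]$ with $j+k$ arcs. For $k\ge1$ the limit
$$Y_k=\lim_{j\to\infty}\frac{Y(j,k)}{(j-1)!\,j^{3k}}$$
exists (Wright [14]). Explicitly, $(3k-1)!\,Y_k$ is the sum of $1/|\mathrm{Aut}|$ over the strongly connected multidigraphs with $2k$ vertices, all of total degree 3. For example, $Y_1=1/4$. For $x\ge0$ define
$$S(\xi)=1+\sum_{k\ge1}Y_k\xi^{3k},\qquad K_x(\omega)=\int_0^x\frac{S(\xi)e^{\omega \xi}-1}{\xi}\,d\xi,$$
$$\mathcal A_x(s)=\frac1{2\pi i}\int_{-1-i\infty}^{-1+i\infty}e^{s\omega-\omega^3/6-K_x(\omega)}\,d\omega,\qquad 
\Psi(\lambda,x)=\frac{e^{-\lambda^3/6}}{2\pi i}\int_{s_0-i\infty}^{s_0+i\infty}\frac{e^{\lambda s}}{\mathcal A_x(s)}\,ds .$$
Here $s_0$ is any sufficiently large real number. Note that $\mathcal A_0(s)=2^{1/3}\mathrm{Ai}(2^{1/3}s)$. Write $H_m=\sum_{j\le m}1/j$, and let $\gamma$ be Euler's constant.

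**Theorem 1 (limit law and lower tail).** *Let $p=n^{-1}+\lambda n^{-4/3}$, and let $m=m(n)\ge1$ be integers with $mn^{-1/3}\to x\in[0,\infty)$. Then $\Psi(\lambda,x)>0$ and*
$$\mathbb P(L\le m)\sim \Psi(\lambda,x)\,e^{H_m}n^{-1/3}.$$
*In particular:*

1. *$\mathbb P(Z_\lambda\le x)=e^\gamma x\,\Psi(\lambda,x)$, and $\Psi(\lambda,\cdot)$ is continuous on $[0,\infty)$.*
2. *If $\delta\to0$ and $\delta n^{1/3}\to\infty$, then $\mathbb P(L\le\delta n^{1/3})\sim e^\gamma\Psi(\lambda,0)\,\delta$.*

The case $m=1$ is the acyclicity formula of [4]. The numerical value given there yields $e^\gamma\Psi(0,0)=0.870\ldots$.

For the upper tail put
$$\eta=\frac{4\sqrt6}{9}-1=0.08866\ldots,\qquad J_\lambda(A)=\frac2{27}\Big((\lambda^2+6A)^{3/2}+\lambda^3\Big)-\frac{\lambda A}{3}-A^{3/2}.$$
Thus $J_0(A)=\eta A^{3/2}$, and $J_\lambda(A)=\eta A^{3/2}-\lambda A/3+O(\sqrt A)$ as $A\to\infty$.

**Theorem 2 (upper tail).** *Let $p=n^{-1}+\lambda n^{-4/3}$. If $A\to\infty$ and $A=o(n^{2/3})$, then*
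$$\mathbb P(L\ge An^{1/3})=\frac{2+o(1)}{9\eta\sqrt{6\pi}}\,A^{-3/4}\exp\!\big(-J_\lambda(A)+O(A^2n^{-1/3})\big).$$
*The exponent may be taken to be exactly $-nI$, with $I$ as in Theorem 3 and $\alpha=An^{-2/3}$. Moreover,*
$$\mathbb P(Z_\lambda\ge A)\sim \frac{2}{9\eta\sqrt{6\pi}}\,A^{-3/4}e^{-J_\lambda(A)}\qquad(A\to\infty).$$

Theorem 2 follows from a local result that is not confined to the window. Put $c=-n\log(1-p)$ and $\alpha=m/n$. Let $\ell>0$ and $u\in(\alpha,1)$ be the unique solutions of
$$\ell(1-e^{-\ell})=c\alpha,\qquad u-\alpha=(1-u)(1-e^{-cu}). \tag{2}$$
Set $y=\ell/(e^\ell-1)$, $\nu=c(1-u)$ and $\mu=\nu e^{-cu}$, and define
$$I=\alpha\log\frac{\alpha}{(1-e^{-\ell})^2}+\alpha ye^{-\ell}+(1-\alpha)\log(1-u)+cu(1-u)+c\alpha(u-\alpha),$$
$$G=\frac{(1-y)^{3/2}}{(1-ye^{-\ell})\sqrt{1+y}}\cdot\frac{1-\mu}{\sqrt{\alpha(1-u)(1-\nu)(2-\mu-e^{-cu})}} .$$

**Theorem 3 (local asymptotics).** *Suppose that $c$ is bounded away from $0$ and $\infty$, that $\alpha$ is bounded away from $1$, that $c(1-\sqrt\alpha)\le1$, and that $mn^{-1/3}\to\infty$. Then*
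$$\mathbb P(L=m)\sim\frac{G}{\sqrt{2\pi n}}\,e^{-nI}.$$

The condition $c(1-\sqrt\alpha)\le 1$ is automatic for $c\le1$. For $c>1$ it admits the typical size of the giant and all larger sizes.

**Corollary 4.** *Suppose that $c$ is bounded and $(c-1)^3n\to\infty$. Let $\rho>0$ solve $\rho=1-e^{-c\rho}$, put $c_*=c(1-\rho)$, and let*
$$V=\frac{\rho^2(1-\rho)(1+c_*)\big(1+\rho-c_*(1-\rho)\big)}{(1-c_*)^2}.$$
*For integers $m=\rho^2n+\xi\sqrt{Vn}$ with $\xi$ bounded,*
$$\mathbb P(L=m)\sim \frac{e^{-\xi^2/2}}{\sqrt{2\pi Vn}}.$$
*Hence $(L-\rho^2n)/\sqrt{Vn}$ is asymptotically standard normal.*

This makes the theorem of [11] for $L$ local and extends it to the whole barely supercritical range. As $c\downarrow 1$ we have $V\sim40(c-1)$, in agreement with [11].

**Corollary 5.** *Coulson's conjecture is false for every $\lambda$.*

*Proof.* Let $X$ be the limit of $n^{-2/3}$ times the order of the largest component of $G(n,p)$. Pittel [9] (see also [12, Theorem 1]) showed that $\mathbb P(X\ge a)=e^{-(1/8+o(1))a^3}$ as $a\to\infty$. For copies $X_1,X_2$ of $X$,
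$$\mathbb P(X_1X_2\ge A)\le2\,\mathbb P(X\ge\sqrt A)=e^{-(1/8+o(1))A^{3/2}}.$$
Since $\eta<1/8$, Theorem 2 shows that $Z_\lambda$ has a heavier tail. ∎

**Methods.** Theorem 1 starts from Robinson's generating function identity [13] and a Gaussian integral representation of the kind used in [4]. We evaluate the generating function only at positive real points and recover its coefficients by monotonicity. Theorem 3 starts from Coulson's first-moment decomposition. We evaluate it with a ballot estimate in the spirit of van der Hofstad and Spencer [6], and then reverse arcs to show that the first moment is asymptotic to the probability.

## 2. Notation and quoted results

Write $q=1-p=e^{-\theta}$ and $w=p/q=e^\theta-1$, so that $c=n\theta$. Let $\sigma_j$ be the probability that $D(j,p)$ is strongly connected. Then $\sigma_1=1$, and for $j\ge2$,
$$\sigma_j=q^{j(j-1)}\sum_{k\ge0}Y(j,k)w^{j+k},\qquad Y(j,0)=(j-1)!. \tag{3}$$
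The symbols $\lesssim,\gtrsim,\asymp$ hide constants that depend only on the bounds in the relevant hypotheses. Asymptotic statements are proved along arbitrary admissible sequences, so they are uniform.

Besides textbook tools and the tightness of $n^{-1/3}L(n,1/n)$ given by (1), we use three results.

**(E1)** [1, Lemma 2.1]. For $j,k\ge1$, $\;Y(j,k)\le (j+k)^kj^{2k}(j-1)!/k!$. In particular $Y_k\le1/k!$, so $S$ is entire.

**(E2)** Pérez-Giménez and Wormald [8, Theorem 1.4]; see also Pittel [10]. For $d>1$ define $\ell_d$ by $d=\ell_d/(1-e^{-\ell_d})$, and let $y_d=\ell_d/(e^{\ell_d}-1)=d-\ell_d$. Uniformly as $k\to\infty$ with $d=1+k/m$ bounded,
$$Y(m,k)\sim\frac{(dm-1)!\,(e^{\ell_d}-1)^{2m}}{2\pi\,\ell_d^{\,2dm}}\cdot\frac{1-y_d}{1-y_de^{-\ell_d}}\,\exp\!\Big(-d(1-e^{-\ell_d})^2-\frac{\ell_d^2}2\Big).$$

**(E3)** Daniels [3]. Let $U_{(1)}\le\dots\le U_{(t)}$ be the order statistics of $t\ge 1$ independent uniform variables on $[0,1]$. For $0\le a\le1$,
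$$\mathbb P\big(U_{(k)}\ge ak/t\text{ for all }k\big)=1-a.$$

## 3. Proof of Theorem 1

Put $N=1/\theta$. Then $N\sim n$ and $(n-N)N^{-2/3}\to\lambda$.

### Step 1: the function $\mathcal A_x$

For $\Re\omega<0$ we have $|K_x'(\omega)|\le S(x)\min(x,1/|\Re\omega|)$. In particular $K_x(\omega)=O(1+|\omega|)$ there. The factor $e^{-\omega^3/6}$ has Gaussian decay on vertical lines in the left half-plane. Hence $\mathcal A_x$ is entire, and any such line can serve as the contour.

For $\Re s>0$ put $b=\sqrt{2s}$, so that $\Re b\ge|b|/\sqrt2$. Taking $\omega=-b+it$ gives
$$\mathcal A_x(s)=\frac{e^{-b^3/3}}{2\pi}\int_{\mathbb R}\exp\Big(-\frac{bt^2}2+\frac{it^3}6-K_x(-b+it)\Big)dt. \tag{4}$$
We have $K_x(-b+it)-K_x(-b)=O(|t|/|b|)$. Substituting $t=\tau/\sqrt{|b|}$ therefore shows that
$$\mathcal A_x(s)\sim(2\pi b)^{-1/2}e^{-b^3/3-K_x(-b)}\qquad(|s|\to\infty,\ \Re s>0).$$

So $\mathcal A_x$ has no zeros in some half-plane $\Re s\ge s_0$. In any vertical strip of that half-plane, $\arg b^3\to\pm3\pi/4$ as $|s|\to\infty$, and thus $|1/\mathcal A_x(s)|=e^{-\Omega(|s|^{3/2})}$. Consequently $\Psi(\lambda,x)$ is well defined, independent of large $s_0$, and entire in $\lambda$. By Fourier uniqueness it is not identically zero in $\lambda$.

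### Step 2: an exact identity

Keep $p$ and $m$ fixed. Let $P_j=\mathbb P(L(j,p)\le m)$, with $P_0=1$, and let
$$B(\zeta)=\sum_{j=1}^m\sigma_jq^{-j^2}\frac{\zeta^j}{j!}.$$

A *source component* is a strong component that no arc enters. Every nonempty digraph has one, so the sum of $(-1)^{|\mathcal S|}$ over all sets $\mathcal S$ of source components is zero.

Take disjoint subsets of $[j]$ with sizes $j_1,\dots,j_r\le m$ and total size $k$. The probability that they are all source components and that $L(j,p)\le m$ is
$$q^{kj}P_{j-k}\prod_i\sigma_{j_i}q^{-j_i^2}.$$
Taking the expectation of the alternating sum on the event $L(j,p)\le m$ gives
$$\sum_{k=0}^j\frac{q^{kj}P_{j-k}}{(j-k)!}\,[\zeta^k]e^{-B(\zeta)}=0\qquad(j\ge1).$$
Since $2kj=j^2+k^2-(j-k)^2$, this is the identity of formal power series
$$\sum_{j\ge0}P_j\,q^{-j^2/2}\frac{z^j}{j!}=\frac1{\Phi(z)},\qquad \Phi(z)=\sum_{k\ge0}q^{k^2/2}z^k\,[\zeta^k]e^{-B(\zeta)} . \tag{5}$$

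The function $\Phi$ is entire. As $q^{k^2/2}=e^{-k^2/(2N)}$,
$$\Phi(z)=\sqrt{\frac N{2\pi}}\int_{\mathbb R}\exp\big(-Nv^2/2-B(ze^{iv})\big)\,dv.$$
Write $B(N\zeta)=N\zeta+R(\zeta)$ with $R(\zeta)=\sum_{j=1}^ma_j\zeta^j$. For $0<r<1$, shifting the contour by $-ir$ gives
$$\Phi(Nre^{-r})=\sqrt{\frac N{2\pi}}\,e^{N(r^2/2-r)}\int_{\mathbb R}e^{-Ng(v)-R(re^{iv})}\,dv, \tag{6}$$
where $g(v)=v^2/2+r(e^{iv}-1-iv)$.

### Step 3: estimating $\Phi$ on the positive axis

We have $a_1=Nw=1+O(1/N)$. By (3), for $2\le j\le m$,
$$ja_j=q^{-j}(Nw)^j\Big(1+\sum_{k\ge1}\frac{Y(j,k)}{(j-1)!\,j^{3k}}(wj^3)^k\Big).$$
The factor in front is $1+O(j/N)$. By (E1), treating $k\le j$ and $k>j$ separately, the $k$th summand is at most $(2wj^3)^k/k!+(2ewj^2)^k$. Here $wj^3=O(1)$ and $wj^2=o(1)$.

It follows that $ja_j=1+O(j^3/N)$ uniformly for $j\le m$, and that $ja_j\to S(\xi)$ when $jN^{-1/3}\to\xi>0$. Hence, for complex $\omega_n\to\omega$,
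$$R(e^{\omega_nN^{-1/3}})-H_m=\sum_{j\le m}\frac{ja_je^{\omega_njN^{-1/3}}-1}{j}\longrightarrow K_x(\omega). \tag{7}$$
Indeed, each summand is $O(N^{-1/3})$, so bounded convergence applies.

Since $1-\cos v\le v^2/2$ and $ja_j=O(1)$, we also have, for all real $v$,
$$\Re g(v)\ge\frac{(1-r)v^2}2,\qquad |R(re^{iv})-R(r)|\le\frac{C|v|}{1-r}. \tag{8}$$

Write $1-r=bN^{-1/3}$ and substitute $v=\tau/\sqrt{N(1-r)}$ in (6). After multiplication by $e^{R(r)}$, the integrand equals
$$\exp\big(-\tau^2/2+O((|\tau|+|\tau|^3)b^{-3/2})\big).$$
By (8), its modulus is at most $\exp(-\tau^2/2+C|\tau|b^{-3/2})$. Its integral therefore tends to $\sqrt{2\pi}$ as $b\to\infty$, uniformly in $n$.

So there is a constant $b_0$ such that $\Phi(Nre^{-r})\ne0$ for all $0\le r\le1-b_0N^{-1/3}$. The series on the left of (5) has nonnegative coefficients. By Pringsheim's theorem it converges to $1/\Phi$ at all these points.

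Now fix a real $s>\max(s_0,b_0^2/2)$ and put $b=\sqrt{2s}$. Choose $r<1$ so that
$$z:=Nre^{-r}=(N/e)\,e^{-sN^{-2/3}}.$$
Then $r-1-\log r=sN^{-2/3}$. Hence $N^{1/3}(1-r)\to b$ and
$$N(r^2/2-r)=-N/2+sN^{1/3}-b^3/3+o(1).$$
With $v=tN^{-1/3}$ we have $Ng(v)\to bt^2/2-it^3/6$. By (4), (7) and dominated convergence, justified by (8),
$$\Phi(z)=\sqrt{2\pi}\,N^{1/6}e^{-N/2+sN^{1/3}-H_m}\big(\mathcal A_x(s)+o(1)\big). \tag{9}$$

### Step 4: recovering the coefficients

Let $M_n$ be the measure that has, for each $j\ge0$, mass
$$\sqrt{2\pi}\,N^{1/6}e^{-N/2-H_m}\,P_j\,e^{j^2/(2N)}\frac{(N/e)^j}{j!}$$
at the point $t_j=(j-N)N^{-2/3}$. By (5) and (9),
$$\int e^{-st}M_n(dt)\to\frac1{\mathcal A_x(s)}\quad\text{for all large real }s.$$

Fix a large $s_1$. By the continuity theorem for moment generating functions [2], the finite measures $e^{-s_1t}M_n(dt)$ converge weakly. By analytic continuation, the limit has Fourier transform $\xi\mapsto1/\mathcal A_x(s_1+i\xi)$. This is integrable by Step 1, so Fourier inversion shows that the limit has density $e^{-s_1t+t^3/6}\Psi(t,x)$.

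By Stirling's formula, uniformly for bounded $t_j$,
$$M_n(\{t_j\})\sim N^{-2/3}e^{t_j^3/6}\cdot N^{1/3}e^{-H_m}P_j .$$
Let $f_n(t)=N^{1/3}e^{-H_m}P_{\lfloor N+tN^{2/3}\rfloor}$. We conclude that, over every bounded interval,
$$\int f_n(t)e^{t^3/6}\,dt\to\int\Psi(t,x)e^{t^3/6}\,dt.$$

Adding a vertex cannot decrease $L$, so each $f_n$ is nonincreasing. Since $\Psi(\cdot,x)$ is continuous, comparison with averages over short intervals to the left and right of a point shows that $f_n\to\Psi(\cdot,x)$ locally uniformly. Evaluating at $(n-N)N^{-2/3}$ gives
$$n^{1/3}e^{-H_m}\,\mathbb P(L\le m)\to\Psi(\lambda,x).$$

On $\mathbb R$ the function $\Psi(\cdot,x)$ is nonnegative and nonincreasing. If it had a real zero it would vanish on a half-line, contradicting Step 1. Hence it is positive.

The convergence holds for every sequence with $mn^{-1/3}\to x$, so a diagonal argument gives continuity in $x$. The remaining assertions follow from $e^{H_m}\sim e^\gamma m$. ∎

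## 4. Proof of Theorem 3

Assume the hypotheses of Theorem 3. Fix $W\subset[n]$ with $|W|=m$. Let $O$ be the set of vertices outside $W$ that are reachable from $W$, and let $T=|O|$.

The set $W$ is a strong component exactly when it induces a strongly connected digraph and no arc goes from $O$ to $W$. The set $O$ depends only on arcs whose heads lie outside $W$. Therefore
$$\mathbb P(W\text{ is a strong component},\ T=t)=\sigma_mQ_t,\qquad Q_t:=q^{mt}\,\mathbb P(T=t). \tag{10}$$
We evaluate $\sigma_m$ and $Q=\sum_tQ_t$ in turn.

### 4.1 Strong connectivity

**Lemma 6.**
$$\sigma_m\sim\frac{(1-y)^{3/2}}{(1-ye^{-\ell})\sqrt{1+y}}\,(1-e^{-\ell})^{2m}\,e^{-mye^{-\ell}}.$$

*Proof.* Put $z=m\theta=c\alpha$. Then $z$ is bounded, $\ell\asymp\sqrt z$ and $m\ell\to\infty$. Fix a large constant $D$.

For $d=1+k/m\le D$ we have $w^{dm}\sim\theta^{dm}e^{dz/2}$, and $q^{m(m-1)}=e^{z-mz}$. By (E2) and Stirling's formula, as $k\to\infty$,
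$$q^{m(m-1)}Y(m,k)w^{m+k}\sim \frac{h(d)}{\sqrt{2\pi dm}}\,e^{mf(d)}, \tag{11}$$
where
$$f(d)=d\log(dz)-d-z+2\log(e^{\ell_d}-1)-2d\log\ell_d,$$
$$h(d)=\frac{1-y_d}{1-y_de^{-\ell_d}}\exp\Big(z+\frac{dz}2-d(1-e^{-\ell_d})^2-\frac{\ell_d^2}2\Big).$$
Both functions extend continuously to $d=1$, with $f(1)=\log z-1-z$. Also $h\asymp1$, and $h$ is uniformly continuous in $(d,z)$. Differentiation gives
$$f'(d)=\log\frac z{\ell_d(1-e^{-\ell_d})},\qquad -f''(d)=\frac{1+y_d}{d(1-y_d)}\asymp\frac1{d-1}.$$

Thus $f$ is maximal at the point $d_*$ where $\ell_{d_*}=\ell$. There $d_*z=\ell^2$ and $d_*(1-e^{-\ell})^2=z$, so
$$h(d_*)=\frac{1-y}{1-ye^{-\ell}},\qquad f(d_*)=2\log(e^\ell-1)-d_*-z=2\log(1-e^{-\ell})-ye^{-\ell}.$$

Let $F(k)=mf(1+k/m)$ and $k_*=m(d_*-1)\asymp m\ell$. Then $-F''(k)\asymp1/k$, and $F''(k)\sim F''(k_*)$ when $k\sim k_*$. In particular,
$$F(k_*)-F(k)\gtrsim\min\big((k-k_*)^2/k_*,\ |k-k_*|\big).$$
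Choose a constant $k_0$ beyond which (11) holds within a factor 2. By dominated convergence on the scale $\sqrt{k_*}$, the terms with $k_0\le k\le(D-1)m$ sum to
$$(1+o(1))\,h(d_*)\,\big(d_*|f''(d_*)|\big)^{-1/2}e^{F(k_*)}.$$
This is the claimed expression, and it has order $\sqrt{k_*/m}\,e^{F(k_*)}$.

It remains to discard the other terms. By (E1) and $m^3w\asymp k_*^2$, those with $k<k_0$ contribute $O(m^{-1/2}k_*^{2k_0}e^{F(0)})$. This is negligible because $F(k_*)-F(0)\gtrsim k_*$.

For $j=m+k>Dm$ we have $Y(m,k)w^j\le(m^2w)^j/j!\le(6z/D)^j$. For large $D$ these terms contribute at most $q^{m(m-1)}(z/10)^m=O((e/10)^me^{F(0)})$, which is also negligible. ∎

### 4.2 An exact formula for $Q_t$

Put $v=(m+t)/n\in[\alpha,1]$ and define
$$\mu(v)=\frac{c(v-\alpha)}{e^{cv}-1},\qquad \kappa(v)=\frac{c(v-\alpha)}{1-e^{-cv}},\qquad \nu(v)=c(1-v).$$
Note that $\kappa(v)=\mu(v)e^{cv}=\mu(v)+c(v-\alpha)$. Equation (2) says that $\kappa(u)=\nu(u)=\nu$, and then $\mu(u)=\mu$.

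A given $t$-set $O_0$ equals $O$ exactly when no arc leaves $W\cup O_0$ and all of $O_0$ is reachable from $W$ inside $W\cup O_0$. Explore from $W$, revealing at each step the arcs from one reached vertex to the unreached vertices of $O_0$.

At each step, each unreached vertex is hit independently with probability $p$. We may therefore suppose that vertex $i$ is hit at step $\lceil\xi_i\rceil$, if the exploration lasts that long, where the $\xi_i$ are independent exponential variables of rate $\theta$. All of $O_0$ is reached exactly when the order statistics satisfy $\xi_{(j)}\le m+j-1$ for $1\le j\le t$.

Condition on $\max_i\xi_i\le m+t$. The variables $m+t-\xi_i$ are then independent, with distribution function $\chi(k)=(e^{\theta k}-1)/(e^{cv}-1)$ on $[0,m+t]$. Hence
$$Q_t=\binom{n-m}t(1-q^{m+t})^t\,q^{(m+t)(n-m-t)+mt}\,b_t,$$
$$b_t=\mathbb P\big(U_{(k)}\ge\chi(k)\text{ for }1\le k\le t\big).$$
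By $x\le e^x-1\le xe^x$ and convexity of $\chi$,
$$\mu(v)\frac kt\le\chi(k)\le\min\Big(\mu(v)e^{\theta k},\,1-\frac\alpha v\Big)\frac kt . \tag{12}$$
So (E3) gives $b_t\le1-\mu(v)$.

Define
$$\phi(v)=(1-\alpha)\log(1-\alpha)-(1-v)\log(1-v)+(v-\alpha)\log\frac{1-e^{-cv}}{v-\alpha}-cv(1-v)-c\alpha(v-\alpha).$$
The entropy bound on binomial coefficients gives $Q_t\le e^{n\phi(v)}$ for every $t$. When $t$ and $n-m-t$ tend to infinity, Stirling's formula gives
$$Q_t\sim b_t\sqrt{\frac{1-\alpha}{2\pi t(1-v)}}\;e^{n\phi(v)}. \tag{13}$$
Direct differentiation yields
$$\phi'(v)=\log\frac{\nu(v)}{\kappa(v)}+\kappa(v)-\nu(v),\qquad \kappa'(v)=\frac{c(1-\mu(v))}{1-e^{-cv}}. \tag{14}$$

### 4.3 The shape of $\phi$

Put $\Delta(v)=v+\alpha/v$, $\;E(v)=nv\Delta(v)^2$ and $\beta=u-\alpha$.

**Lemma 7.** *For $\alpha<v<1$:*

1. *$1-\mu(v)\asymp\Delta(v)$ and $2-\kappa(v)-\nu(v)\gtrsim\Delta(v)$.*
2. *$\phi'(v)$ has the sign of $u-v$, and $|\phi'(v)|\gtrsim\Delta(v)\,|v-u|\,\big(1+\frac\alpha{uv}\big)$.*
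3. *$1-u\asymp1$, $\ \beta\asymp u$, $\ 1-\nu\asymp\Delta(u)\asymp\alpha/u$, and $E(u)\to\infty$.*

*Proof.* (1) We have $\mu(v)=(1-\alpha/v)\cdot cv/(e^{cv}-1)$. Both factors lie in $[0,1]$, and their distances from 1 are $\alpha/v$ and $\Theta(v)$. This gives the first estimate.

For the second, put $a=\sqrt\alpha$. At fixed $v$ and $\alpha$, the sum $\kappa(v)+\nu(v)$ increases with $c$. We may therefore take $c=1/(1-a)$, which is the largest permitted value and is still bounded. With $\delta=1-\mu(v)$,
$$2-\kappa(v)-\nu(v)=2-\mu(v)-c(1-\alpha)=\delta-a.$$
Let $\psi(x)=x-1-\log x\ge0$. Then $\psi(\mu(v))=\psi(\kappa(v))+c\alpha$, so
$$\frac{\delta^2}{2(1-\delta)}\ge\psi(1-\delta)\ge c\alpha=\frac{a^2}{1-a}.$$
Since $1-a\gtrsim1$, this forces $\delta\ge(1+\varepsilon_0)a$ for some constant $\varepsilon_0>0$. Hence $\delta-a\gtrsim\delta\asymp\Delta(v)$.

(2) By (14) and part 1, $\kappa'(v)-\nu'(v)\asymp1+\alpha/v^2$. Integrating from $u$ shows that $\nu(v)-\kappa(v)$ has the sign of $u-v$ and has modulus $\asymp|v-u|(1+\alpha/(uv))$.

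Also $\phi'(v)=(\nu(v)-\kappa(v))(1/\Lambda-1)$, where $\Lambda$ is the logarithmic mean of $\kappa(v)$ and $\nu(v)$. This mean is at most the arithmetic mean. So part 1 gives $1/\Lambda-1\ge1-\Lambda\gtrsim\Delta(v)$.

(3) By (2), $\beta\le1-u$. Thus $1-u\ge(1-\alpha)/2$, and (2) then gives $\beta\asymp u$. Part 1 at $v=u$ gives $1-\nu\gtrsim\Delta(u)$, while $1-\nu\le1-\mu\lesssim\Delta(u)$.

Finally, $\kappa(u)<1$ means that $c\alpha>cu-1+e^{-cu}\gtrsim u^2$. Hence $\Delta(u)\asymp\alpha/u$ and $E(u)\asymp n\alpha^2/u\gtrsim n\alpha^{3/2}\to\infty$. ∎

### 4.4 Summing over $t$

**Lemma 8.**
$$Q\sim(1-\mu)\sqrt{\frac{1-\alpha}{(1-u)(1-\nu)(2-\mu-e^{-cu})}}\;e^{n\phi(u)}.$$
*All but $o(Q)$ of the sum comes from values of $t$ with $\nu(v)<1$.*

*Proof.* Write $\Delta=\Delta(u)$.

*Local estimates.* Suppose that $v\sim u$. Between $u$ and $v$, the functions $\mu(\cdot),\kappa(\cdot),\nu(\cdot)$ have derivatives $O(\Delta/u)$, so they change by $o(\Delta)$. By Lemma 7,
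$$1-\mu(v)\sim1-\mu,\qquad 1-\kappa(v)\sim1-\nu(v)\sim1-\nu>0. \tag{15}$$
Differentiating (14), we obtain
$$-\phi''(v)=\Big(\frac1{\kappa(v)}-1\Big)\kappa'(v)+c\Big(\frac1{\nu(v)}-1\Big)\sim-\phi''(u),$$
$$-\phi''(u)=\frac{(1-\nu)(2-\mu-e^{-cu})}{\beta}\asymp\frac{\Delta^2}u. \tag{16}$$

We claim that also $b_t\sim1-\mu$ when $v\sim u$. The upper bound is already known. For the lower bound, fix a small $\varepsilon>0$. By (12), the event defining $b_t$ contains the intersection of
$$\mathcal E_1=\{U_{(k)}\ge\mu(v)e^{\varepsilon\theta t}k/t\ \text{ for all }k\},$$
$$\mathcal E_2=\{U_{(k)}\ge(1-\alpha/v)k/t\ \text{ for all }k>\varepsilon t\}.$$
Since $\theta t\le cv\lesssim1-\mu(v)$, (E3) gives $\mathbb P(\mathcal E_1)\ge(1-O(\varepsilon))(1-\mu(v))$.

If $\mathcal E_2$ fails, the empirical distribution function deviates from the uniform one by at least $\varepsilon\alpha/v$. As $t\alpha^2/v^2\asymp E(u)\to\infty$, the Dvoretzky–Kiefer–Wolfowitz inequality gives $\mathbb P(\mathcal E_2)\to1$.

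Both events are increasing in the independent uniform variables. Harris's inequality therefore gives $b_t\ge\mathbb P(\mathcal E_1)\mathbb P(\mathcal E_2)$. Letting $\varepsilon\to0$ proves the claim.

*The range $|v-u|\le\beta/2$.* Here $v\asymp u$, $t\asymp nu$ and $1-v\asymp1$. Put $\varsigma=\sqrt{nu}/\Delta$. Then $\varsigma\to\infty$ and $\varsigma=nu/\sqrt{E(u)}=o(nu)$. By (13) and Lemma 7, for some constant $c_1>0$,
$$Q_t\lesssim \varsigma^{-1}\exp\big(n\phi(u)-c_1(t-n\beta)^2/\varsigma^2\big).$$
The local estimates apply whenever $t-n\beta=O(\varsigma)$. By dominated convergence, this range contributes
$$(1+o(1))(1-\mu)\sqrt{\frac{1-\alpha}{2\pi n\beta(1-u)}}\sqrt{\frac{2\pi n}{|\phi''(u)|}}\;e^{n\phi(u)}.$$
By (16) this is the claimed expression, and it has order $e^{n\phi(u)}$. The contribution is concentrated on $v\sim u$, where $\nu(v)<1$ by (15).

*The range $|v-u|\ge\beta/2$.* If $|v'-u|\ge\beta/4$, then $|v'-u|\gtrsim\max(u,v')$. Lemma 7(2) then gives $|\phi'(v')|\gtrsim\Delta(v')^2$.

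Integrate this bound from $v$ towards $u$, over an interval of length $\frac12\min(v,|v-u|)\asymp v$. We get $n(\phi(u)-\phi(v))\gtrsim E(v)$. Applying the same bound at $u\pm\beta/2$ and using unimodality of $\phi$ yields
$$n\phi(v)\le n\phi(u)-c_2E(u)-c_2E(v)$$
for some constant $c_2>0$.

With $j=m+t$ we have $E(v)\asymp m^2/j+j^3/n^2$. We show that the terms of this range, divided by $e^{n\phi(u)-c_2E(u)}$, have bounded sum.

- If $t<m$, then $E(v)\gtrsim m$. If $t>(n-m)/2$, then $E(v)\gtrsim n$. In both cases the bound $Q_t\le e^{n\phi(v)}$ suffices.
- For the other terms, $t\asymp j$ and $b_t\lesssim\Delta(v)=\sqrt{E(v)/j}$. By (13), their normalised sum is at most a constant times
$$\sum_{j\ge1}\frac1j\Big(\sqrt{m^2/j}\;e^{-c_3m^2/j}+\sqrt{j^3/n^2}\;e^{-c_3j^3/n^2}\Big),$$
with $c_3>0$ constant. Summing over dyadic blocks of $j$ shows that this is $O(1)$.

Since $E(u)\to\infty$, this range contributes $o(e^{n\phi(u)})$. ∎

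### 4.5 From the first moment to the probability

Condition on $W$ being a strong component. We claim that, with probability $1-o(1)$, no other strong component has $m$ or more vertices.

Let $W'=[n]\setminus(W\cup O)$. By (10) and Lemma 8, with conditional probability $1-o(1)$ we have $\theta|W'|=\nu(v)<1$. The conditioning event and the value of $O$ are determined by arcs with tails in $W\cup O$. So, given $O$, the digraph induced on $W'$ is an unconditioned $D(|W'|,p)$.

Put $n'=\lfloor1/\theta\rfloor\asymp n$, and note that $p\le1/n'$. When $|W'|\le n'$, the probability that $W'$ contains a strong component of order at least $m$ is at most $\mathbb P(L(n',1/n')\ge m)$. This is $o(1)$ by tightness.

Every strong component other than $W$ lies inside $O$ or inside $W'$. So, with conditional probability $1-o(1)$, every other strong component of order at least $m$ is reachable from $W$.

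Reversing all arcs preserves the conditional law. Hence, with conditional probability $1-o(1)$, every such component can also reach $W$. No strong component other than $W$ has both properties, which proves the claim.

The events "$W$ is the only strong component of order at least $m$" are disjoint for different $W$. Together with the union bound, this gives
$$\mathbb P(L=m)\sim\binom nm\sigma_mQ.$$
Now insert Lemmas 6 and 8, together with
$$\binom nm\sim\frac{\alpha^{-m}(1-\alpha)^{-(n-m)}}{\sqrt{2\pi n\alpha(1-\alpha)}},\qquad \phi(u)=(1-\alpha)\log\frac{1-\alpha}{1-u}-cu(1-u)-c\alpha(u-\alpha).$$
The result is $G\,e^{-nI}/\sqrt{2\pi n}$. ∎

## 5. Proofs of Theorem 2 and Corollary 4

### 5.1 Derivatives and expansions

Primes on $I$ denote derivatives in $\alpha$ at fixed $c$. By Section 4,
$$I=\alpha\log\alpha+(1-\alpha)\log(1-\alpha)-\phi(u)-\alpha f(d_*).$$
Since $u$ and $d_*$ are stationary points, we may hold them fixed when differentiating once. This gives
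$$I'=\log\frac{\alpha e^{cu}}{(1-u)(e^\ell-1)^2}=\log\frac{ye^{-\ell}}\mu. \tag{17}$$
From (2), $d\alpha/du=2-\mu-e^{-cu}$ and $d\alpha/d\ell=\alpha(1+y)/\ell$. Hence
$$I''=\frac1\alpha\Big(1-\frac{2\ell}{(1-e^{-\ell})(1+y)}\Big)+\frac{1+\nu}{(1-u)(2-\mu-e^{-cu})}. \tag{18}$$

Put $\varepsilon=c-1$ and $a=\sqrt\alpha$, and suppose that $|\varepsilon|\le a$ with $a$ small. Then $c(1-a)\le1$, and $u=O(a)$ by the proof of Lemma 7(3). Expanding (2),
$$\ell=a+O(a^2),\qquad \alpha=\tfrac32u^2-\varepsilon u+2\varepsilon u^2-\tfrac23u^3+O(a^4). \tag{19}$$
Therefore
$$u=\tfrac13\big(\varepsilon+\sqrt{\varepsilon^2+6\alpha}\big)+O(a^2). \tag{20}$$

The first two terms in the definition of $I$ sum to $\alpha(1-\varepsilon-a)+O(a^4)$. The last three sum to
$$\varepsilon u-\tfrac32u^2-\tfrac13u^3-\varepsilon u^2+2\alpha u+O(a^4).$$
Adding these, and using (19) and then (20),
$$I=\varepsilon u^2-u^3+2\alpha u-\varepsilon\alpha-a^3+O(a^4)=J_\varepsilon(\alpha)+O(\alpha^2). \tag{21}$$
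In the same way, (17) and the definition of $G$ give
$$I'=2u-\varepsilon-\tfrac32a+O(a^2),\qquad G=\frac{1+O(a)}{6\sqrt a}\cdot\frac{2u-\varepsilon}{\sqrt{(u-\varepsilon)(3u-\varepsilon)}}. \tag{22}$$
Here $u-\varepsilon\asymp a$ by (20).

### 5.2 Proof of Theorem 2

Let $m=\lceil An^{1/3}\rceil$. Then $a\to0$ and $\varepsilon=\lambda n^{-1/3}+O(1/n)=o(a)$. Thus $u\sim\sqrt{2/3}\,a$, and (22) gives
$$I'\sim\tfrac32\eta a,\qquad G\sim(27a)^{-1/2}.$$
In particular, rounding $An^{1/3}$ changes $nI$ by only $o(1)$.

By (20) and (22), there is a small constant $\alpha_0>0$ such that, for large $n$ and all $\alpha'\in[\alpha,\alpha_0]$,
$$I'(\alpha')\ge\eta\sqrt{\alpha'},\qquad G(\alpha')\asymp(\alpha')^{-1/4}.$$
Theorem 3 therefore gives
$$\frac{\mathbb P(L=m+i)}{\mathbb P(L=m)}\lesssim e^{-\eta ai}\qquad(0\le i\le\alpha_0n-m).$$
If $i=O(1/a)$, then $i=o(m)$, and the ratio is asymptotic to $e^{-3\eta ai/2}$. Summing over $i$ and using $na^3\sim A^{3/2}$,
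$$\mathbb P(m\le L\le\alpha_0n)\sim\frac2{3\eta a}\cdot\frac{e^{-nI}}{\sqrt{54\pi na}}\sim\frac2{9\eta\sqrt{6\pi}}\,A^{-3/4}e^{-nI}.$$

If $L>\alpha_0n$, the exploration from some vertex lasts more than $j=\lfloor\alpha_0n\rfloor$ steps. This has probability at most
$$n\,\mathbb P\big(\mathrm{Bin}(n-1,1-q^j)\ge j\big)=e^{-\Omega(n)},$$
by Chernoff's bound and $1-e^{-\alpha_0}<\alpha_0$. Since $I=o(1)$, this is negligible.

By (21) and the homogeneity of $J$, we have $nI=J_\lambda(A)+O(A^2n^{-1/3})$. This proves the assertions about $L$.

Finally, take any sequence $A_i\to\infty$. By Theorem 1 the law of $Z_\lambda$ is continuous. We can therefore choose $n_i$ so large that $A_i^2n_i^{-1/3}\to0$ and
$$\mathbb P(L\ge A_in_i^{1/3})-\mathbb P(Z_\lambda\ge A_i)=o\big(A_i^{-3/4}e^{-J_\lambda(A_i)}\big).$$
The assertion about $Z_\lambda$ follows. ∎

### 5.3 Proof of Corollary 4

We have $\rho\asymp1-c_*\asymp V\asymp\varepsilon$. Since $\varepsilon^3n\to\infty$, it follows that $\alpha\sim\rho^2$ and $m^3/n\to\infty$. Also $c(1-\sqrt\alpha)=c_*+o(\varepsilon)<1$. So Theorem 3 applies.

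At $\alpha=\rho^2$ the solutions of (2) are $u=\rho$ and $\ell=c\rho$. Thus $y=\nu=c_*$ and $\mu=ye^{-\ell}=c_*(1-\rho)$. Substituting in the definitions and in (17) and (18) gives
$$I(\rho^2)=I'(\rho^2)=0,\qquad I''(\rho^2)=G(\rho^2)^2=1/V .$$

Next, $I''(\alpha)\sim I''(\rho^2)$ and $G(\alpha)\sim G(\rho^2)$ whenever $\alpha\sim\rho^2$. To see this, pass to a subsequence on which $c$ converges. If the limit exceeds 1, the claim follows by continuity. If the limit is 1, then $a\sim u\sim2\varepsilon$, and (22) and (18) give
$$G\sim(40\varepsilon)^{-1/2},\qquad I''=-\frac{3+o(1)}{4a}+\frac{2+o(1)}{3u-\varepsilon}\sim\frac1{40\varepsilon}.$$

Taylor's theorem now yields $nI(\alpha)=\xi^2/2+o(1)$, and Theorem 3 gives the local statement. Since $Vn\to\infty$, summing over $m$ gives the central limit theorem. ∎

## References

1. M. Coulson, *The critical window in random digraphs*, arXiv:1905.00624.
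2. J. H. Curtiss, *A note on the theory of moment generating functions*, Ann. Math. Statist. 13 (1942).
3. H. E. Daniels, *The statistical theory of the strength of bundles of threads I*, Proc. Roy. Soc. London A 183 (1945).
4. S. Dovgal, É. de Panafieu, D. Ralaivaosaona, V. Rasendrahasina and S. Wagner, *The birth of the strong components*, arXiv:2009.12127.
5. C. Goldschmidt and R. Stephenson, *The scaling limit of a critical random directed graph*, arXiv:1905.05397.
6. R. van der Hofstad and J. Spencer, *Counting connected graphs asymptotically*, European J. Combin. 27 (2006).
7. T. Łuczak and T. G. Seierstad, *The critical behavior of random digraphs*, Random Structures Algorithms 35 (2009).
8. X. Pérez-Giménez and N. Wormald, *Asymptotic enumeration of strongly connected digraphs by vertices and edges*, Random Structures Algorithms 43 (2013); arXiv:1005.1285.
9. B. Pittel, *On the largest component of the random graph at a nearcritical stage*, J. Combin. Theory Ser. B 82 (2001).
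10. B. Pittel, *Counting strongly-connected, sparsely edged directed graphs*, arXiv:1005.0327.
11. B. Pittel and D. Poole, *Asymptotic distribution of the numbers of vertices and arcs of the giant strong component in sparse random digraphs*, Random Structures Algorithms 49 (2016); arXiv:1405.4022.
12. M. I. Roberts, *The probability of unusually large components in the near-critical Erdős–Rényi graph*, arXiv:1610.05485.
13. R. W. Robinson, *Counting labeled acyclic digraphs*, in New Directions in the Theory of Graphs, Academic Press, 1973.
14. E. M. Wright, *Formulae for the number of sparsely-edged strong labelled digraphs*, Quart. J. Math. 28 (1977).
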